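\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\G}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\T}{\mathbf T}
\newcommand{\Y}{\mathbf Y}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
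\newcommand{\len}{\operatorname{len}}

\title{The mobility edge of heavy-tailed sample correlation matrices,
with an application to their largest eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf R$ be the sample correlation matrix of a $p\times n$ array of i.i.d.\ symmetric random variables that are regularly varying with index $\alpha\in(0,2)$, where $p/n\to\gamma\in(0,\infty)$. Under a mild density condition we determine over how many coordinates the eigenvectors of $\mathbf R$ are spread. For $1<\alpha<2$, most of the first $n^\tau$ eigenvectors occupy $n^{D+o(1)}$ coordinates, where $D=(\alpha\tau-1)_+/(\alpha-1)$. There is thus a sharp mobility edge at the index $n^{1/\alpha}$, that is, at the eigenvalue $(1-1/\alpha)\log n/\log\log n$. Above this level a typical eigenvector is asymptotically proportional to a single column of the normalized data matrix. Below it typical eigenvectors are extended, and in the bulk of the $\alpha$-heavy Mar\v cenko--Pastur law they occupy $n^{1-o(1)}$ coordinates. For $\alpha\le1$ the localized phase contains every $\tau<1$.

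As an application of the method, we show that the largest eigenvalues of $\mathbf R$ are asymptotic to $\log n/\log\log n$ and converge to a Poisson process on the scale $1/\log\log n$. In particular, the largest one has a Gumbel limit.
\end{abstract}

\section{Introduction}

Take a $p\times n$ data matrix $(X_{ij})$ whose entries are independent copies of a symmetric random variable $\xi$ with $\P(\xi=0)=0$. Denote its rows by $\x_i\in\mathbb R^n$, and let $\Y=(Y_{ij})$ be the matrix with the self-normalized rows $\y_i=\x_i/\|\x_i\|$. The sample correlation matrix and its companion are
\[
\mathbf R=\Y\Y^\top,\qquad \A=\Y^\top\Y=\sum_{i=1}^p\y_i\y_i^\top .
\]
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\A$, and choose measurably orthonormal systems $(\bu_k)$, $(\bv_k)$ with
\[
\Y\bv_k=\sqrt{\lambda_k}\,\bu_k,\qquad \Y^\top\bu_k=\sqrt{\lambda_k}\,\bv_k,\qquad k\le p\wedge n .
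\]
The $\bu_k$ are eigenvectors of $\mathbf R$ (the principal component loadings), and the $\bv_k$ are the normalized scores. We always assume $p/n\to\gamma\in(0,\infty)$.

Much is known when $\xi$ has finite variance. The limiting spectral distribution of $\mathbf R$ is then the Mar\v cenko--Pastur (MP) law \cite{Jiang}. Under further moment conditions the extreme eigenvalues converge to its edges \cite{Jiang,HM} and have Tracy--Widom fluctuations \cite{BPZ}. The recent papers \cite{LPZZ,LLLXZ} treat finite variance without a fourth moment. They find outliers, which appear when several rows have a large entry in the same column.

This paper concerns infinite variance. From now on,
\begin{equation}\label{rv}
x\mapsto x^{\alpha}\,\P(|\xi|>x)\ \text{ is slowly varying at infinity, for some }\alpha\in(0,2).
\end{equation}
Heiny and Yao \cite{HY} showed that the spectral distribution of $\mathbf R$ then converges to the $\alpha$-heavy MP law $H_{\alpha,\gamma}$. Dong, Heiny and Yao \cite{DHY} represented this law through quadratic forms in $\y_i$ and proved that it has no atom on $(0,\infty)$. They also pointed out the obstacle to finer results: the diagonal resolvent entries do not concentrate, so the usual local laws are not available. To our knowledge, neither the eigenvectors of $\mathbf R$ nor the fluctuations of its largest eigenvalue have been determined under \eqref{rv}.

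For heavy-tailed matrices the central question about eigenvectors is whether there is a \emph{mobility edge}, a point of the spectrum separating localized from extended eigenvectors. It was raised for heavy-tailed Wigner matrices in \cite{CB}, and rigorous results for that model at bounded energies are in \cite{BG,ALY,ABL}. Close to our setting is also the sparse Erd\H os--R\'enyi graph on $N$ vertices, whose top eigenvectors sit at vertices of large degree. Alt, Ducatez and Knowles \cite{ADK} proved localization of its $N^\mu$ extreme eigenvectors for $\mu<1/24$, an exponent which they do not expect to be optimal. See \cite{HMc} for the edge at bounded mean degree.

\medskip\noindent{\bf Contributions of this paper.}
We locate the mobility edge of $\mathbf R$ and find the localization length on both sides of it. The eigenvalue with index $n^\tau$ is $(1-\tau+o(1))\log n/\log\log n$, and the following holds for all but a vanishing fraction of the first $n^\tau$ eigenvectors.
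\begin{itemize}
\item If $\tau<\min(1,1/\alpha)$, then $\bv_k$ is asymptotically a coordinate vector, so that the $k$-th principal component is produced by one observation (Theorem~\ref{thm:loc}).
\item If $\alpha>1$ and $1/\alpha\le\tau\le1$, then $\bu_k$ and $\bv_k$ occupy $n^{(\alpha\tau-1)/(\alpha-1)+o(1)}$ coordinates (Theorem~\ref{thm:main}). The case $\tau=1$ covers the bulk of $H_{\alpha,\gamma}$.
\end{itemize}
Theorem~\ref{thm:gumbel} gives the joint limit law of the largest eigenvalues for every $\alpha\in(0,2)$.

The exponent has a heuristic explanation. About $n^\tau$ diagonal entries of $\A$ exceed $(1-\tau)\log n/\log\log n$, and they interact through heavy-tailed couplings of typical size $n^{-1/\alpha}$. This resembles the L\'evy--Rosenzweig--Porter ensemble. Our exponent is the one that Biroli and Tarzia \cite{BT} derived non-rigorously for that ensemble.

No local law is used. The lower bound on the localization length starts from the minor argument of \cite{ESY}, used for heavy tails in \cite{BG}, and iterates it up to the optimal exponent. The upper bound uses fractional moments \cite{AM} and spectral averaging \cite{SW}. These methods normally require independent diagonal entries, whereas the diagonal of $\mathbf R$ is constant and each $X_{ij}$ enters non-monotonically (see \cite{ESS} for non-monotone lattice models). We extract the required randomness from one weakly coupled entry in each large column. Integrating the fractional moments over the energy makes the method work in the extended phase as well.

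\medskip\noindent{\bf Notations.}
We put
\[
\beta=\frac\alpha2,\qquad \kappa=\frac{2-\alpha}5,\qquad L=\frac{\log n}{\log\log n},\qquad w_{ij}=Y_{ij}^2,\qquad S_j=\sum_iw_{ij}=\A_{jj}.
\]
Note that $L^L=n^{1+o(1)}$, $e^L=n^{o(1)}$ and $\E w_{ij}=1/n$. Positive constants $c,C$ may depend on all fixed parameters, and $\Lambda$ stands for $(\log n)^C$. All three may change from line to line, and $n$ is always large. ``W.h.p.''\ means with probability tending to one. We write $\|\cdot\|$ for the Euclidean and operator norms, $\e_j$ for the coordinate vectors, and $P_J$ for the projection on a set $J$ of coordinates. The standard facts (A1)--(A6) are stated in the appendix.

\section{Preliminaries}

We begin with the sizes of the entries of $\Y$. Let $\bar F(x)=\P(\xi^2>x)$ and $\delta=(\log n)^{-4/\beta}$.

\begin{lemma}\label{lem:mom}
Fix $b\in(\beta,1]$, $d\in\mathbb N$ and $\eps>0$.
\begin{itemize}
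\item[(i)] $\E[w_{11}^b\cdots w_{1d}^b]\le Cn^{-d}$.
\item[(ii)] W.h.p.\ all row and column sums of $(w_{ij}^b)$ are at most $C\log^2n$.
\item[(iii)] $\P(w_{11}>1-\eps)\ge c/n$ and $\P(\delta\le w_{11}\le4\delta,\ |X_{11}|\ge n^{1/3})\ge c\log^2n/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Karamata's theorem \cite{BGT} gives $\E\min(1,\xi^2/x)^b\le C\bar F(x)$ for all $x>0$.

(i) With $x_*=\max_{l>d}X_{1l}^2$ we have $w_{1l}\le\min(1,X_{1l}^2/x_*)$. The expectation is therefore at most $C\E\bar F(x_*)^d$, and $\P(\bar F(x_*)>u)\le(1-u)^{n-d}$.

(ii) Choose $x_n$ with $n\bar F(x_n)\sim\log^2n$. W.h.p.\ $\|\x_i\|^2>x_n$ for all $i$, so that $w_{ij}\le\min(1,X_{ij}^2/x_n)$. Apply (A1) to the $b$-th powers of these independent variables.

(iii) Let $n\bar F(c_n)\to1$ and $\Xi=\sum_{l\ge2}X_{1l}^2$. Since $\Xi/c_n$ has a positive stable limit, $\P(c_n\le\Xi\le2c_n)\ge c$. Intersect this event with $\{X_{11}^2>2c_n/\eps\}$, respectively with $\{3\delta c_n<X_{11}^2\le4\delta c_n\}$. By Potter's bounds \cite{BGT} the last event has probability at least $c\delta^{-\beta/2}/n$.
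\end{proof}

Write $\Y=\Y^{\le\eps}+\Y^{>\eps}$, where $\Y^{\le\eps}$ retains the entries with $w_{ij}\le\eps$.

\begin{lemma}\label{lem:small}
For any sequence $\eps=\eps_n\in(0,1)$, w.h.p.\ $\|\Y^{\le\eps}\|\le\eps^c\log^2n$. Moreover $\|\Y^{\le1/\log n}\|=O_\P(1)$, and w.h.p.\ no column of $\Y^{>1/\log n}$ has more than $\log n$ non-zero entries.
\end{lemma}

\begin{proof}
Given the absolute values, the signs of the $Y_{ij}$ are independent and uniform, so (A2) applies. Take $b\in(\beta,1)$. By Lemma~\ref{lem:mom}(ii) the squared row and column norms of $\Y^{\le\eps}$ are w.h.p.\ at most $C\eps^{1-b}\log^2n$. For $\eps=1/\log n$ they are w.h.p.\ at most $C$, by (A1) applied to $\eps^{-1}w_{ij}\1(w_{ij}\le\eps)$. This gives the norm bounds. The last claim follows from (A1) with $\lambda=(\log n)^{1-b}$, because $\P(w_{11}>1/\log n)\le C(\log n)^b/n$.
\end{proof}

On the scale $L$ the matrix $\A$ is close to its diagonal. The decomposition into stars used below is modelled on \cite{KS}.

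\begin{proposition}\label{prop:diag}
For each fixed $x>0$ we have $\P(S_1>xL)=n^{-x+o(1)}$. W.h.p.\ $\|\A-\diag(\A)\|\le L^{1-\kappa}$, and
\begin{equation}\label{first}
\max_{k\le n}\Big|\frac{\lambda_k}L-1+\frac{\log k}{\log n}\Big|\to0\quad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
The upper bound on the tail is (A1) with $\lambda=L$. For $\eps<1/2$, the numbers $n_j=\#\{i:w_{ij}>1-\eps\}$ are multinomial with cell probabilities of order $1/n$. Hence the events $\{n_j>xL\}$ are negatively correlated and have probability $n^{-x+o(1)}$. As $S_j\ge(1-\eps)n_j$, the lower bound follows. The inequalities of Markov and Chebyshev then give \eqref{first} with the ordered $S_j$ in place of the $\lambda_k$. By Weyl's inequality, it remains to bound the off-diagonal part.

Fix $\beta<b<b'<1-2\kappa$, and put $h=(\log n)^b$, $d=(\log n)^{b'}$. Join row $i$ to column $j$ if $w_{ij}>1/\log n$, and call a column dense if its degree is at least $d$. We claim that w.h.p.\ the edges at dense columns form a forest. Otherwise take a shortest cycle, with $k\ge2$ columns. No row is adjacent to three of them, since this would create a shorter cycle. So at least $k(d/2-1)$ rows outside the cycle are adjacent to one of them. By the independence of the rows, Lemma~\ref{lem:mom}(i) and (A1), such a configuration exists with probability at most
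\[
\sum_{k\ge2}(np)^k\,(Ch^2/n^2)^k\,e^{Ckh-k(d/2-1)}\to0 .
\]

Root each tree of the forest. Let $\Y_0$ retain the entries of those edges whose child is a row, and $\Y_1$ the other entries of the forest. Each column of $\Y_1$ has at most one non-zero entry, so $\|\Y_1\|\le1$. Since rows have norm at most one, the Cauchy--Schwarz inequality shows that the non-dense columns of $\Y^{>1/\log n}$ form a matrix of norm at most $\sqrt d$. With Lemma~\ref{lem:small} we get $\|\Y-\Y_0\|\le3\sqrt d$ w.h.p. Each row of $\Y_0$ has at most one non-zero entry, so $\Y_0^\top\Y_0$ is diagonal, of norm at most $\max_j S_j\le2L$. Thus $\A$ is within $C\sqrt{dL}=o(L^{1-\kappa})$ of a diagonal matrix, and hence of its own diagonal.
\end{proof}

\begin{lemma}\label{lem:zero}
The number of $k\le p\wedge n$ with $\lambda_k<1/L$ is $o_\P(n)$.
\end{lemma}

\begin{proof}
By \cite{HY} the spectral distributions of $\mathbf R$ and $\A$ converge weakly in probability to $H=H_{\alpha,\gamma}$ and $\widetilde H=\gamma H+(1-\gamma)\delta_0$. It suffices to show that one of them has no atom at $0$. By \cite[Theorem 4.3]{DHY}, for $\eta>0$,
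\[
\int\frac{\eta}{x+\eta}H(dx)=\frac{\E(1+\psi)^{\beta-1}}{\E(1+\psi)^\beta},
\]
where $\psi\in[0,1/\eta]$ is a subsequential limit in law of $((\A+\eta)^{-1})_{11}$. Now $\E\psi^\beta\ge\eta^{1-\beta}\E\psi\ge\eta^{-\beta}\widetilde H(\{0\})$. Hence $H(\{0\})\widetilde H(\{0\})\le\eta^\beta$, and we let $\eta\downarrow0$.
\end{proof}

\section{Main results}

For a unit vector $\z$ and $\vartheta\in(0,1)$, define the localization length
\[
\len_\vartheta(\z)=\min\{|J|:\ \|P_J\z\|^2\ge\vartheta\}.
\]
Throughout this section $K=K_n$ is an integer with $1\le K\le p\wedge n$ and $\log K/\log n\to\tau\in[0,1]$.

\begin{assumption}\label{ass}
On some half-line $(x_0,\infty)$ the law of $|\xi|$ has a density $f$ with $xf(x)\le C\,\P(|\xi|>x)$.
\end{assumption}

Under \eqref{rv} this holds for every ultimately monotone density. It covers the Student, symmetric Pareto and symmetric stable laws.

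\begin{theorem}[Localization length]\label{thm:main}
Let $\alpha\in(1,2)$, let Assumption~\ref{ass} hold, and put
\[
D=\frac{(\alpha\tau-1)_+}{\alpha-1}.
\]
For every $\vartheta\in(0,1)$ and $\eps>0$, all but $o_\P(K)$ of the indices $k\le K$ satisfy
\[
n^{D-\eps}\le\len_\vartheta(\bu_k)\le n^{D+\eps},\qquad n^{D-\eps}\le\len_\vartheta(\bv_k)\le n^{D+\eps}.
\]
The lower bounds hold without Assumption~\ref{ass}.
\end{theorem}

\begin{theorem}[Localized phase]\label{thm:loc}
Let $\alpha\in(0,2)$, let Assumption~\ref{ass} hold, and suppose $\tau<\tau_*:=\min(1,1/\alpha)$. For every $\eps>0$, w.h.p.\ all but at most $n^{2\tau-\tau_*+\eps}$ of the indices $k\le K$ admit a column $j$ and a sign such that
\[
\|\bv_k\mp\e_j\|+\Big\|\bu_k\mp\frac{\Y\e_j}{\|\Y\e_j\|}\Big\|\le CL^{-\kappa}.
\]
\end{theorem}

\begin{remark}
(a) For small $\eps$ the number of exceptions in Theorem~\ref{thm:loc} is $o(K)$, and it is zero if $\tau<\tau_*/2$. By \eqref{first}, for $\alpha>1$ the transition at $\tau=1/\alpha$ takes place at the eigenvalue $(1-1/\alpha+o(1))L$.

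(b) Apart from the range $\tau<\tau_*/2$, the theorems describe most eigenvectors and not each one. They leave open the case $\alpha\le1$, $\tau=1$.
\end{remark}

\subsection{Localization length: lower bound}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
We may assume $\tau>1/\alpha$. ``For most $k$'' will mean for all but $o_\P(K)$ indices $k\le K$. For $d\ge0$ consider the statement
\begin{quote}
$\mathsf P(d)$: for each $d'<d$ there is $c>0$ such that, for most $k$, we have $\|P_J\bu_k\|\le n^{-c}$ and $\|P_J\bv_k\|\le n^{-c}$ for all sets $J$ with $|J|\le n^{d'}$.
\end{quote}
$\mathsf P(0)$ is trivial. We shall prove, for $0\le d\le D$, that
\[
\mathsf P(d)\ \Longrightarrow\ \mathsf P(\varphi(d)),\qquad \varphi(d)=2\tau-\frac2\alpha+\Big(\frac2\alpha-1\Big)d .
\]
Since $0<2/\alpha-1<1$, the iterates of $\varphi$ starting from $0$ increase to the fixed point $D$, and the lower bounds follow. So assume $\mathsf P(d)$. Fix $d_1\in(0,d)$, or $d_1=0$ if $d=0$, and a small $\eps>0$.

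\emph{Step 1: a small-ball estimate.} Choose $h_0>0$ with $\varpi_0=\P(h_0<|\xi|\le2h_0)>0$. Let $h=h_0n^{d_1/\alpha}$, $\varpi=\P(h<|\xi|\le2h)=n^{-d_1+o(1)}$ and $M=\lceil\log^3n\rceil$. Call an orthogonal projection $\Pi$ of rank $M$ on $\mathbb R^n$ \emph{flat} if its diagonal entries not exceeding $\varpi/\varpi_0$ add up to at least $M/2$. For a deterministic flat $\Pi$,
\begin{equation}\label{ball}
\P(\|\Pi\x_1\|^2\le h^2\varpi)\le n^{-10}.
\end{equation}
Indeed, let $Z$ be the set of $l$ with $\Pi_{ll}\le\varpi/\varpi_0$ and $h<|X_{1l}|\le2h$. By (A1) and (A3), outside an event of probability $n^{-11}$,
\[
\sum_{l\in Z}\Pi_{ll}\ge\varpi M/4,\qquad \|\Pi P_Z\Pi\|\le C\varpi\log n .
\]
Condition on everything except the signs of $X_{1l}$, $l\in Z$. Then $\|\Pi\x_1\|$ is a convex function of these signs. Its Lipschitz constant is at most $Ch\sqrt{\varpi\log n}$, and its second moment is at least $h^2\varpi M/4$. So (A4) yields \eqref{ball}.

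\emph{Step 2: the entries of $\bu_k$.} Let $\eta=ML^2/K$ and $\A^{(i)}=\A-\y_i\y_i^\top$. For each row $i$ and each $E\in\eta\mathbb Z\cap[0,2L]$, consider the compact set of flat $\Pi$ with $\|(\A^{(i)}-E)\Pi\|\le2\eta$. If it is non-empty, select an element $\Pi_{i,E}$ as a measurable function of $\A^{(i)}$. This selection is independent of $\x_i$. By \eqref{ball}, w.h.p.\ $\|\Pi_{i,E}\x_i\|^2\ge h^2\varpi$ for all selected projections.

W.h.p.\ $\sum_{k\le K-4M}(\lambda_k-\lambda_{k+4M})\le4M\lambda_1\le8ML$, so $\lambda_k-\lambda_{k+4M}\le\eta$ for most $k$. If $d>0$, then for most $k$ we can also pick $M+1$ of the vectors $\bv_k,\dots,\bv_{k+4M}$ which satisfy the bound in $\mathsf P(d)$ with a fixed $d'\in(d_1,d)$. If $d=0$ we pick any $M+1$ of them. Fix such a $k$, a grid point $E$ with $|E-\lambda_k|\le\eta$, and an arbitrary row $i$.

The span of the chosen vectors contains an $M$-dimensional subspace orthogonal to $\y_i$. Its projection $\Pi$ satisfies $\|(\A^{(i)}-E)\Pi\|=\|(\A-E)\Pi\|\le2\eta$. It is also flat. For $d=0$ this is trivial. For $d>0$ the set $J=\{l:\Pi_{ll}>\varpi/\varpi_0\}$ has at most $M/\varpi\le n^{d'}$ elements, so $\tr(\Pi P_J)\le(M+1)n^{-2c}$. Therefore $\Pi_{i,E}$ exists. Applying it to the identity $(\lambda_k-\A^{(i)})\bv_k=\sqrt{\lambda_k}\,u_k(i)\,\y_i$ gives
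\[
\lambda_ku_k(i)^2\le\frac{9\eta^2\|\x_i\|^2}{h^2\varpi}.
\]
By Lemma~\ref{lem:zero} and monotonicity, $\lambda_k\ge1/L$ for most $k$. Let $\mathcal B=\{i:\|\x_i\|>n^{1/\alpha+\eps}\}$. We have shown that, for most $k$,
\begin{equation}\label{sup}
\max_{i\notin\mathcal B}u_k(i)^2\le n^{-\varphi(d_1)+2\eps+o(1)} .
\end{equation}

\emph{Step 3: the rows in $\mathcal B$.} For $\alpha'<\alpha$ we have $\E\|\x_i\|^{\alpha'}\le Cn$. Taking $\alpha'$ close to $\alpha>1$ gives $\P(i\in\mathcal B)\le n^{-\eps}$. The function $g(x)=\tr L^{\A^{(i)}+x\y_i\y_i^\top}$ is convex and increasing. So, by the Golden--Thompson inequality,
\[
\y_i^\top L^{\A}\y_i\le g'(1)\le g(2)-g(0)\le L^2\,\y_i^\top L^{\A^{(i)}}\y_i .
\]
The same inequality, applied row by row, gives $\E\tr L^{\A^{(i)}}\le n(1+L/n)^p=n^{1+o(1)}$. By symmetry, $\E[\y_i\y_i^\top\1(i\in\mathcal B)]$ is $\P(i\in\mathcal B)/n$ times the identity. Hence
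\[
\E\sum_{k}L^{\lambda_k}\lambda_k\|P_{\mathcal B}\bu_k\|^2=\E\sum_{i\in\mathcal B}\y_i^\top L^{\A}\y_i\le n^{1-\eps+o(1)} .
\]
By \eqref{first}, $L^{\lambda_K}=n^{1+o_\P(1)}/K$. It follows that $\|P_{\mathcal B}\bu_k\|^2\le n^{-\eps/2}$ for most $k$. Together with \eqref{sup}, for most $k$,
\begin{equation}\label{uflat}
\|P_J\bu_k\|\le n^{-c}\qquad\text{whenever }|J|\le n^{\varphi(d_1)-3\eps}.
\end{equation}

\emph{Step 4: from $\bu_k$ to $\bv_k$.} Let $J$ be a set of at most $n^{\varphi(d_1)-5\eps}$ columns, and $J'$ the set of rows $i$ with $w_{ij}>n^{-\eps}$ for some $j\in J$. If $\max_jS_j\le2L$, then $|J'|\le2Ln^\eps|J|\le n^{\varphi(d_1)-3\eps}$. Moreover,
\[
\sqrt{\lambda_k}\,\|P_J\bv_k\|=\|P_J\Y^\top\bu_k\|\le\|\Y^{\le n^{-\eps}}\|+\|\Y^{>n^{-\eps}}\|\,\|P_{J'}\bu_k\| .
\]
Lemma~\ref{lem:small} and \eqref{uflat} give $\|P_J\bv_k\|\le n^{-c}$ for most $k$ and all such $J$. Since $d-d_1$ and $\eps$ can be taken arbitrarily small, $\mathsf P(\varphi(d))$ holds.
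\end{proof}

\subsection{Localization length: upper bound and localized phase}\label{sec:upper}

Here $\alpha\in(0,2)$, $\tau<1$, and Assumption~\ref{ass} is in force. Fix $q\in(\alpha\vee1,2)$, $s\in(1/2,1)$, $\eps_0\in(0,(1-\tau)/6)$ and an integer $m>2/\eps_0$. Put
\[
a=1-\tau-3\eps_0,\qquad \rho=n^{\eps_0-a},\qquad I=\big[\sqrt{(a+2\eps_0)L},\sqrt{2L}\,\big].
\]
By \eqref{first}, w.h.p.\ $\mu_k:=\sqrt{\lambda_k}\in I$ for all $k\le K$. Let $\mathcal D$ be the set of complex numbers within distance one of $I$.

We select the large columns using only the rounded data $\hat X_{ij}=2^{\lfloor\log_2|X_{ij}|\rfloor}$. Let
\begin{equation}\label{V}
\hat w_{ij}=\min\Big(1,\frac{4\hat X_{ij}^2}{\sum_l\hat X_{il}^2}\Big),\qquad V=\Big\{j:\sum_i\hat w_{ij}>aL\Big\},\qquad U=\{1,\dots,n\}\setminus V .
\end{equation}
Then $w_{ij}\le\hat w_{ij}\le16w_{ij}$, and in particular $S_l\le aL$ for $l\in U$.

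Regard the rows and columns as the vertices of a complete bipartite graph. They index the matrix $\bH=\left(\begin{smallmatrix}0&\Y\\\Y^\top&0\end{smallmatrix}\right)$, which has the eigenvector $(\bu_k,\bv_k)$ with eigenvalue $\mu_k$. Lemma~\ref{lem:struct} below assigns distinct rows $i(j)$ to the columns $j\in V$, as functions of the rounded data, such that
\begin{equation}\label{cand}
\delta\le\hat w_{i(j)j}\le64\delta,\qquad \hat X_{i(j)j}\ge n^{1/4}.
\end{equation}
Write $[j]=(i(j),j)$, let $[J]$ be the union of these blocks over $j\in J$, and let $W$ be the set of vertices outside $[V]$. Put
\[
t_j=X_{i(j)j}\Big(\sum_{l\ne j}X_{i(j)l}^2\Big)^{-1/2}.
\]
Let $\mathcal F$ be generated by the rounded data, all signs, and all entries other than the $X_{i(j)j}$. Given $\mathcal F$, the $t_j$ are independent. By \eqref{cand}, each ranges over an interval on which it has constant sign and $c\sqrt\delta\le|t_j|\le C\sqrt\delta$. By Assumption~\ref{ass} and \eqref{rv}, its conditional density is at most $C/\sqrt\delta\le\Lambda$.

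For each $j\in V$, multiply the row and the column of $\mu-\bH$ with index $i(j)$ by $(1+t_j^2)^{1/2}$. The result is
\[
\mathbf M(\mu)=\Big(\bigoplus_{j\in V}\B(t_j)\oplus\mu\,\mathbf I_W\Big)-\widetilde\bH,\qquad
\B(t)=\begin{pmatrix}\mu(1+t^2)&-t\\-t&\mu\end{pmatrix}.
\]
Here $\widetilde\bH$ is $\mathcal F$-measurable, vanishes inside each block, agrees with $\bH$ on $W\times W$, and satisfies $\widetilde H_{ij}^2\le2\hat w_{ij}$. The Schur complement of $\mathbf M(\mu)$ on $[V]$ is
\[
\mathbf N(\mu)=\bigoplus_{j\in V}\B(t_j)-\T(\mu),\qquad
\T(\mu)=\widetilde\bH_{[V][V]}+\widetilde\bH_{[V]W}(\mu-\bH_{WW})^{-1}\widetilde\bH_{W[V]} .
\]
Thus $\T$ is $\mathcal F$-measurable, and $t_j$ enters only through one diagonal block. Put $\bar T_{xy}=\sup_{\mathcal D}|T_{xy}|$. Let $\T^\circ$ be the matrix with entries $T_{i(j)y}\1(y\ne i(j))$, for $j\in V$ and $y\in[V]$. The next lemma is proved in Section~\ref{sec:struct}.

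\begin{lemma}\label{lem:struct}
W.h.p.\ one can choose, as functions of the rounded data, distinct rows $i(j)$ satisfying \eqref{cand} and sets $\mathcal C_j\subset V$ with $j\in\mathcal C_j$ and $|\mathcal C_j|\le m$, for $j\in V$, so that the following $\mathcal F$-measurable event holds w.h.p.
\begin{itemize}
\item[(a)] $1\le|V|\le n^{1-a+\eps_0}$ and $\|\bH_{WW}\|^2\le(a+\eps_0)L$.
\item[(b)] $\bar T_{xy}\le\Lambda$ for all $x,y\in[V]$, and $\bar T_{i(j)i(j)}\le1$ for all $j\in V$.
\item[(c)] For all $j\in V$,
\[
\sum_{y\ne i(j)}\bar T_{i(j)y}^q\le\rho,\qquad \sum_{x\in[\mathcal C_j],\,y\notin[\mathcal C_j]}\bar T_{xy}^q\le\rho .
\]
Moreover $\sum_{j\in V}\sum_{x\in[j],\,y\notin[j]}\bar T_{xy}^q\le n^{1-a}\rho$.
\item[(d)] $\sup_{\mu\in I}\|\T^\circ(\mu)\|\le\exp(-c(\log\log n)^2)$.
\end{itemize}
\end{lemma}

In the next three lemmas we condition on $\mathcal F$ and assume (a)--(d). We write $\E'$ for the expectation over the $t_j$ and over an independent standard Gaussian vector $\g$ indexed by $[V]$.

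The matrix $\B(t)$ is not monotone in $t$, but it is monotone on a cone. Call $\z=(z_1,z_2)\in\mathbb R^2$ \emph{regular at $t$} if $|\mu z_1-tz_2|\le|tz_2|/2$.

\begin{lemma}\label{lem:block}
Let $\mu\in I$, and let $t,t'$ lie in the range of $t_j$.
\begin{itemize}
\item[(i)] If $\z$ and $\z'$ are regular at $t$ and $t'$ respectively, then
\[
|\mu(t+t')z_1z_1'-z_1z_2'-z_1'z_2|\ge\|\z\|\|\z'\|/\Lambda .
\]
\item[(ii)] If $\z$ is not regular at $t$, then $\|\z\|\le\Lambda\,|(\mu(1+t^2)-T_{i(j)i(j)})z_1-tz_2|$.
\item[(iii)] Let $\Sigma$ be symmetric and $\sigma\in\mathbb R^2$, and suppose that $\z(t)=(\B(t)-\Sigma)^{-1}\sigma$ exists for almost every $t$. Then $\E'[\|\z(t_j)\|^s;\ \z(t_j)\text{ is regular at }t_j]\le\Lambda\|\sigma\|^s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\mu z_1=\chi tz_2$ and $\mu z_1'=\chi't'z_2'$ with $\chi,\chi'\in[1/2,3/2]$. The left side equals $\mu^{-1}|z_2z_2'|\,|\chi t+\chi't'-\chi\chi'tt'(t+t')|$. Since $t,t'$ have the same sign and are of order $\sqrt\delta=o(1)$, this is at least $c\mu^{-1}\sqrt\delta\,\|\z\|\|\z'\|$.

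(ii) Let $\Delta=|\mu z_1-tz_2|$. Then $|tz_2|\le2\Delta$ and $\mu|z_1|\le3\Delta$, so $\|\z\|\le\Lambda\Delta$. By (b), $|(\mu t^2-T_{i(j)i(j)})z_1|\le\Delta/2$.

(iii) We may assume $\sigma\ne0$. For $\z=\z(t)$ and $\z'=\z(t')$, the symmetry of $\Sigma$ gives
\[
\z'^\top(\B(t)-\B(t'))\z=\sigma^\top(\z'-\z).
\]
If both vectors are regular, the left side has modulus at least $|t-t'|\|\z\|\|\z'\|/\Lambda$ by (i). Hence the set of $t$ at which $\z(t)$ is regular and $\|\z(t)\|>x\|\sigma\|$ has diameter at most $\Lambda/x$. Its probability is at most $\Lambda/x$ as well, and we integrate using $s<1$.
\end{proof}

For $J\subset V$, let $\G^J(\mu)$ be the inverse of the restriction of $\mathbf N(\mu)$ to $[J]$, extended by zero. Define
\[
Q_j(\mu)=\big\|\T_{[j][V]}(\mu)\,\G^{V\setminus j}(\mu)\big\|,
\]
with $Q_j=\infty$ where the inverse does not exist. The function $Q_j$ does not depend on $t_j$. Finally, let
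\begin{equation}\label{calL}
\eta=(\rho n^{\eps_0})^{1/(q-s)},\qquad \mathcal L=n^{1-a+\eps_0}\rho\,\eta^{2-q}.
\end{equation}

\begin{lemma}\label{lem:frac}
For every $j\in V$,
\[
\int_I\E'Q_j(\mu)^s\,d\mu\le\Lambda(1+\mathcal L)^{s/2}\min\Big(1,\sum_{x\in[j],\,y\notin[j]}\bar T_{xy}^s\Big).
\]
\end{lemma}

\begin{proof}
Put
\[
\Phi_j(J)=\int_I\E'\|(\G^J\g)_{[j]}\|^s\,d\mu,\qquad \Phi=\max_{j\in J\subset V}\Phi_j(J).
\]
Let $\bH^J$ be the restriction of $\bH$ to $W\cup[J]$, with orthonormal eigenvectors $\psi_l$ and eigenvalues $\nu_l$. By Schur's formula $\G^J(\mu)=\Gamma^\top(\mu-\bH^J)^{-1}\Gamma$, where the contraction $\Gamma$ does not depend on $\mu$. (It divides the coordinates $i(j)$ by $(1+t_j^2)^{1/2}$.) As $s<1$, this shows that $\Phi<\infty$.

\emph{Step 1: weak couplings.} Let $\mathbf f(\mu)$ be a row of $\T(\mu)$ in which some entries are replaced by zero, and suppose that $\bar f_y=\sup_{\mathcal D}|f_y|$ satisfies $\sum_y\bar f_y^q\le\rho$. We claim that for every $J$,
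\begin{equation}\label{weak}
\int_I\E'|\mathbf f^\top\G^J\g|^s\,d\mu\le\Psi:=n^{-\eps_0}\Phi+\Lambda\mathcal L^{s/2}.
\end{equation}
The entries with $\bar f_y>\eta$ contribute at most $\Phi\sum_{\bar f_y>\eta}\bar f_y^s\le\Phi\rho\eta^{s-q}=n^{-\eps_0}\Phi$. The other entries form a vector $\mathbf f_0$, analytic on $\mathcal D$, with $\|\mathbf f_0\|^2\le\rho\eta^{2-q}$. Averaging over $\g$ bounds $|\mathbf f_0^\top\G^J\g|^s$ by $\|\G^J\mathbf f_0\|^s$, and
\[
\|\G^J(\mu)\mathbf f_0(\mu)\|^2\le\sum_l\frac{c_l}{(\mu-\nu_l)^2},\qquad c_l=\sup_I|\psi_l^\top\Gamma\mathbf f_0|^2 .
\]
By the mean value inequality on unit discs, $c_l$ is at most the area integral of $|\psi_l^\top\Gamma\mathbf f_0|^2$ over $\mathcal D$. Therefore $c_*:=\sum_lc_l\le\Lambda\rho\eta^{2-q}$.

The $\nu_l$ at distance at least one from $I$ contribute at most $c_*$ to the sum. By (a) and interlacing there are at most $2|V|$ others. Remove intervals of radius $r$ around them and apply Markov's inequality on the rest of the line. This shows that their contribution exceeds $x^2$ on a set of measure at most $4|V|r+2c_*/(rx^2)$. For the best $r$ this is $C\sqrt{|V|c_*}/x$. Integrating in $x$ gives $\int_I\|\G^J\mathbf f_0\|^sd\mu\le\Lambda(|V|c_*)^{s/2}$, and \eqref{weak} follows.

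\emph{Step 2: removing a block.} Let $j\in J$ and $\z=(\G^J\g)_{[j]}$. By Schur's formula,
\[
(\B(t_j)-\Sigma)\z=\g_{[j]}+\sigma,\qquad \sigma=\T_{[j][V]}\G^{J\setminus j}\g,
\]
where $\Sigma$ is symmetric, and neither $\Sigma$ nor $\sigma$ depends on $t_j$. Also, the equation with index $i(j)$ reads
\[
(\mu(1+t_j^2)-T_{i(j)i(j)})z_1-t_jz_2=g_{i(j)}+(\T^\circ\G^J\g)_j .
\]
When $\z$ is regular we use Lemma~\ref{lem:block}(iii). Otherwise we use Lemma~\ref{lem:block}(ii), followed by \eqref{weak} and the first bound in (c). This gives
\[
\Phi_j(J)\le\Lambda\Big(1+\Psi+\int_I\E'\|\sigma\|^sd\mu\Big).
\]
Let $\mathcal C$ be any of the sets $\mathcal C_{j_0}$ that contains $j$. By (c), the couplings from $[j]$ to blocks outside $\mathcal C$ satisfy \eqref{weak}. With (b) for the remaining couplings we obtain
\begin{equation}\label{source}
\int_I\E'\|\sigma\|^sd\mu\le2\Psi+\Lambda\sum_{l\in(\mathcal C\cap J)\setminus j}\Phi_l(J\setminus j).
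\end{equation}
For fixed $\mathcal C$, induction on $|\mathcal C\cap J|\le m$ now shows that $\Phi_j(J)\le\Lambda(1+\Psi)$ for all $j\in\mathcal C\cap J$. Since $j\in\mathcal C_j$, we conclude $\Phi\le\Lambda(1+n^{-\eps_0}\Phi+\mathcal L^{s/2})$. As $\Phi$ is finite, $\Phi\le\Lambda(1+\mathcal L)^{s/2}$.

Finally take $J=V$. Then $Q_j^s$ is at most a constant times the average of $\|\sigma\|^s$ over $\g$. The bound with $1$ in the minimum follows from \eqref{source}. The other bound follows by expanding $\sigma$ entry by entry.
\end{proof}

Let $\phi_k$ be obtained from $(\bu_k,\bv_k)$ by dividing each coordinate $i(j)$ by $(1+t_j^2)^{1/2}$. Then $\mathbf M(\mu_k)\phi_k=0$, and so $\mathbf N(\mu_k)\phi_{k,[V]}=0$ if $\mu_k\in I$. For such $k$ and $x>0$, put
\[
m_k(x)=\sum_{j\in V}v_k(j)^2\,\1\big(\phi_{k,[j]}\text{ is regular at }t_j,\ Q_j(\mu_k)>x\big).
\]

\begin{lemma}\label{lem:avg}
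$\displaystyle\E'\sum_{k:\,\mu_k\in I}m_k(x)\le\Lambda x^{-s}\sum_{j\in V}\int_I\E'Q_j(\mu)^s\,d\mu$.
\end{lemma}

\begin{proof}
Fix $j$ and all $t_l$ with $l\ne j$. The set $\mathcal E=\{\mu\in I:Q_j(\mu)>x\}$ does not depend on $t=t_j$. By Rellich's theorem the eigenvalues $\nu_r(t)$ and the eigenvectors of $\bH$ can be chosen analytic in $t$. Outside a finite set of $t$, branches that meet coincide identically, so every eigenvector extends to a differentiable family. If $\mu_k=\nu_r(t)$, differentiating $\mathbf M\phi=0$ gives
\[
2\nu_r'(t)=-\phi_{k,[j]}^\top\B'(t)\,\phi_{k,[j]} .
\]
By Lemma~\ref{lem:block}(i) with $t'=t$, we have $v_k(j)^2\le\Lambda|\nu_r'(t)|$ whenever $\phi_{k,[j]}$ is regular.

The function $t\mapsto\det\mathbf M(\mu)$ is a polynomial of degree at most two, and it is non-zero for all but finitely many $\mu$. Its order of vanishing is at least $\dim\ker\mathbf M(\mu)$. So almost every $\mu$ equals $\nu_r(t)$ for at most two pairs $(r,t)$. By a change of variables, the average over $t_j$ of the $j$-th terms of all the $m_k(x)$ is at most
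\[
\Lambda\sum_r\int|\nu_r'(t)|\,\1(\nu_r(t)\in\mathcal E)\,dt\le\Lambda|\mathcal E|\le\Lambda x^{-s}\int_IQ_j^s\,d\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc} and of the upper bounds in Theorem~\ref{thm:main}]
For $\tau=1$ the upper bounds are trivial, so let $\tau<1$. We work on the events of Lemma~\ref{lem:small}, Proposition~\ref{prop:diag} and Lemma~\ref{lem:struct}. Let $k\le K$.

From $(\lambda_k-\A_{UU})P_U\bv_k=\A_{UV}P_V\bv_k$ and $\lambda_k-\|\A_{UU}\|\ge\eps_0L$ we get $\|P_U\bv_k\|\le CL^{-\kappa}$. By Lemma~\ref{lem:block}(ii) and (d), the blocks at which $\phi_k$ is not regular have total squared norm at most $\Lambda\|\T^\circ\phi_{k,[V]}\|^2\le L^{-2}$. With $J_k=\{j\in V:Q_j(\mu_k)\le x\}$ it follows that
\begin{equation}\label{mass}
1-\|P_{J_k}\bv_k\|^2\le m_k(x)+CL^{-2\kappa}.
\end{equation}
For $j\in J_k$ the eigenvalue equation gives $\phi_{k,[V\setminus j]}=\G^{V\setminus j}\T_{[V][j]}\phi_{k,[j]}$, so that
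\begin{equation}\label{peak}
\|\phi_{k,[V\setminus j]}\|\le x\,\|\phi_{k,[j]}\| .
\end{equation}
Each $j\in J_k$ thus carries a fraction at least $1/(1+x^2)$ of $\|\phi_{k,[V]}\|^2$. Hence $|J_k|\le1+x^2$.

As $\eps_0\downarrow0$, the exponent $\log\mathcal L/\log n$ in \eqref{calL} tends to
\[
\tau-(1-\tau)\frac{2-s}{q-s}.
\]
As $q\downarrow\alpha\vee1$ and $s\uparrow1$, this tends to $(\alpha\tau-1)/(\alpha-1)$ if $\alpha>1$, and to $-\infty$ if $\alpha\le1$.

For Theorem~\ref{thm:main}, choose the parameters so that $1+\mathcal L\le n^{D+\eps/4}$ and $\eps_0<\eps/100$, and take $x^2=n^{D+3\eps/4}$. Lemmas~\ref{lem:frac} and~\ref{lem:avg} give
\[
\E'\sum_km_k(x)\le\Lambda|V|n^{-s\eps/4}\le\Lambda n^{\tau+4\eps_0-\eps/8}=o(K/L).
\]
By \eqref{mass}, for most $k$ the vector $\bv_k$ is within $o(1)$ of a vector with at most $1+x^2$ non-zero entries. We have $\bu_k=\Y\bv_k/\mu_k$, $\|\Y\|\le C\mu_k$ and $\mu_k\to\infty$. By Lemma~\ref{lem:small}, $\bu_k$ is therefore within $o_\P(1)$ of a vector with at most $(1+x^2)\log n$ non-zero entries, uniformly in these $k$. This proves the upper bounds.

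For Theorem~\ref{thm:loc}, the condition $\tau<\tau_*$ lets us choose the parameters so that $\mathcal L\le1$, $s/q>\tau_*-\eps/4$ and $\eps_0<\eps/32$. Take $x=1/L$. By Lemmas~\ref{lem:frac} and~\ref{lem:avg}, H\"older's inequality and the last bound in (c),
\[
\E'\sum_km_k(x)\le\Lambda\,|V|^{2(1-s/q)}(n^{1-a}\rho)^{s/q}\le\Lambda n^{2\tau+8\eps_0-s/q}\le\Lambda n^{2\tau-\tau_*+\eps/2}.
\]
If $J_k$ is empty, then $m_k(x)\ge1/2$ by \eqref{mass}. So w.h.p.\ $J_k$ is empty for at most $n^{2\tau-\tau_*+\eps}$ indices. If $j\in J_k$, then \eqref{peak} and the bound on $P_U\bv_k$ give $\|\bv_k\mp\e_j\|\le CL^{-\kappa}$. Applying $\Y/\mu_k$ gives the bound for $\bu_k$.
\end{proof}

\section{Application: the largest eigenvalues}

The largest eigenvalues of a heavy-tailed sample covariance matrix follow its largest entries and have a Fr\'echet limit \cite{ABP}. Self-normalization leads to a different law. Let
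\[
b_n=\inf\{x:\ \P(S_1>x)\le1/n\},
\]
a quantile of a sum of $p$ i.i.d.\ variables with values in $[0,1]$. Proposition~\ref{prop:diag} shows that $b_n\sim L$. Assumption~\ref{ass} is not needed in this section.

\begin{theorem}\label{thm:gumbel}
For all $\alpha\in(0,2)$ and $\gamma\in(0,\infty)$, the point process with the points
\[
(\log\log n)(\lambda_k-b_n)-\frac\alpha2,\qquad k\ge1,
\]
converges in distribution on $(-\infty,\infty]$ to a Poisson process with intensity $e^{-x}dx$. In particular,
\[
\P\Big((\log\log n)(\lambda_1-b_n)-\frac\alpha2\le x\Big)\to\exp(-e^{-x}),\qquad x\in\mathbb R .
\]
\end{theorem}

The shift $\alpha/2$ is the contribution of the off-diagonal part of $\A$. The diagonal part is described by the following lemma, proved in Section~\ref{sec:tilt}.

\begin{lemma}\label{lem:tilt}
There is $\theta=\theta_n\sim\log\log n$ with the following properties, where $\widetilde\P$ has density proportional to $e^{\theta S_1}$ with respect to $\P$.
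\begin{itemize}
\item[(i)] $\widetilde\E S_1=b_n$ and $\widetilde\E\sum_iw_{i1}(1-w_{i1})\sim\beta b_n/\theta$.
\item[(ii)] $n\,\E e^{\theta(S_1-b_n)}\le\Lambda$.
\item[(iii)] The points $\theta(S_j-b_n)$, $j\le n$, converge to the Poisson process of Theorem~\ref{thm:gumbel}.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Define $V$ and $U$ by \eqref{V} with $a=3/4$, and let $|\lambda-b_n|\le1$. W.h.p.\ $\lambda-\A_{UU}$ is positive definite. Then, by the inertia formula for Schur complements, $\A$ has as many eigenvalues above $\lambda$ as
\[
\mathbf F(\lambda)=\A_{VV}+\A_{VU}(\lambda-\A_{UU})^{-1}\A_{UV}.
\]
Let $\Delta$ be diagonal with entries $\Delta_l=(b_n-S_l)^{-1}\le5/L$, $l\in U$. By Proposition~\ref{prop:diag}, $(\lambda-\A_{UU})^{-1}$ lies between $(1\pm CL^{-\kappa})\Delta$ in the sense of quadratic forms. In the expansion
\[
(\A_{VU}\Delta\A_{UV})_{jj'}=\sum_{l\in U}\sum_{i,i'}\Delta_l\,Y_{ij}Y_{il}Y_{i'l}Y_{i'j'},
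\]
the terms with $j=j'$ and $i=i'$ add up to
\[
d_j=\sum_iw_{ij}\sum_{l\in U}\Delta_lw_{il}\le5S_j/L .
\]
W.h.p.\ all $d_j$ are at most $10$. The other terms, and the off-diagonal entries of $\A_{VV}$, are sums over paths of length two or four from $j$ to $j'$ (cycles if $j=j'$). A path contributes $\prod_eY_e$ times a coefficient which is at most one and does not depend on the signs. Products over different edge sets are orthogonal, and an edge set arises from at most two of these paths. By Lemma~\ref{lem:paths} below with $m=b=1$, the expected squared Frobenius norm of all these terms is at most $n^{1-2a+o(1)}=n^{-1/2+o(1)}$. Hence w.h.p., uniformly in $\lambda$,
\begin{equation}\label{F}
\|\mathbf F(\lambda)-\diag(S_j+d_j)_{j\in V}\|\le CL^{-\kappa}=o(1/\theta).
\end{equation}

Only columns with $S_j\ge b_n-12$ matter, and we claim that $\theta d_j\to\beta$ in probability, uniformly over them. By Lemma~\ref{lem:tilt}(ii), every event $\mathcal A$ satisfies
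\[
n\,\P(S_1\ge b_n-12,\ \mathcal A)\le ne^{12\theta}\,\E e^{\theta(S_1-b_n)}\,\widetilde\P(\mathcal A)\le\Lambda\widetilde\P(\mathcal A).
\]
So it suffices to treat $j=1$ under $\widetilde\P$, with an error probability smaller than every power of $1/\log n$. Under $\widetilde\P$ the rows are i.i.d., and $\widetilde\E w_{il}\le1/(n-1)$ for $l\ne1$. By (A1), $\widetilde\P(S_l-w_{il}>\sqrt L-1)\le Ce^{-\sqrt L}$, and this event is independent of row $i$. Therefore
\[
\widetilde\E\sum_i\sum_{l\ne1}w_{i1}w_{il}\1(S_l>\sqrt L)\le Cb_ne^{-\sqrt L}.
\]
Columns with $S_l\le\sqrt L$ belong to $U$ and have $\Delta_l\sim1/b_n$. If $1\in V$, then outside an event of $\widetilde\P$-probability $Cb_ne^{-\sqrt L}$,
\[
d_1=\frac{1+o(1)}{b_n}\Big(\sum_iw_{i1}(1-w_{i1})+O(1)\Big).
\]
By (A1), the last sum deviates from its mean by a fixed proportion with probability at most $2e^{-cL/\theta}$. Lemma~\ref{lem:tilt}(i) now proves the claim.

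By \eqref{F}, for fixed $x$ and $\eps>0$, the number of $k$ with $\theta(\lambda_k-b_n)-\beta>x$ lies w.h.p.\ between the numbers of $j$ with $\theta(S_j-b_n)>x\pm\eps$. Lemma~\ref{lem:tilt}(iii) and $\theta\sim\log\log n$ finish the proof.
\end{proof}

\section{Additional proofs}

\subsection{Counting paths between large columns}

A \emph{path} in the complete bipartite graph has at least one edge and repeats no edge or vertex, except that its last vertex may equal its first. Its weight is $\omega(\pi)=\prod_{e\in\pi}L^{-1/3}\hat w_e$.

Fix a column $j$. Given paths $\pi_1,\dots,\pi_m$ that end at columns, let $\mathcal K_k$ consist of $j$ and the last vertices of $\pi_1,\dots,\pi_k$. The sequence is \emph{admissible} if each $\pi_k$ starts in $\mathcal K_{k-1}$, and either ends outside $\mathcal K_{k-1}$ or has an edge not used by $\pi_1,\dots,\pi_{k-1}$. With $V$ as in \eqref{V}, put
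\[
Z_m(j)=\sum_{\text{admissible}}\1(\mathcal K_m\subset V)\prod_{k=1}^m\omega(\pi_k)^b,\qquad Z_0(j)=\1(j\in V).
\]

\begin{lemma}\label{lem:paths}
For fixed $a\in(0,1)$, $b\in(\beta,1]$ and $m\ge0$, we have $\E Z_m(j)\le n^{-a(m+1)+o(1)}$.
\end{lemma}

\begin{proof}
Consider an admissible sequence of total length $\ell$ and with edge set $F$. Every vertex has degree at most $2m$ in $F$. Suppose that $\pi_k$ ends in $\mathcal K_{k-1}$ for exactly $g$ values of $k$, so that $\mathcal K=\mathcal K_m$ has $m+1-g$ elements. Since $L^x\le1+Lx$ on $[0,1]$, the summand is at most
\[
L^{-b\ell/3}\,L^{-aL|\mathcal K|}\prod_{e\in F}\hat w_e^b\ \prod_{l\in\mathcal K}\prod_i(1+L\hat w_{il}^b).
\]
At most $2m(m+1)$ factors of the double product belong to edges of $F$, and we bound each of them by $1+L$. Expand the others. In every row at most $3m+1$ columns occur, so Lemma~\ref{lem:mom}(i) and the independence of the rows bound the expectation by
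\[
\Lambda\,L^{-b\ell/3}L^{-aL|\mathcal K|}(C/n)^{|F|}(1+CL/n)^{p|\mathcal K|}\le n^{-a|\mathcal K|+o(1)}L^{-b\ell/3}(C/n)^{|F|}.
\]

We now sum $(C/n)^{|F|}$ over the sequences with given $\ell$ and $g$. If $\pi_k$ ends in $\mathcal K_{k-1}$, its last new edge leads to $j$ or to a vertex of an earlier path. Call this a closing step. The starting points, the lengths and the positions of the $g$ closing steps can be chosen in at most $C^\ell$ ways. A closing step contributes at most $(\ell+1)C/n$. Any other step follows an old edge or creates a new one, and contributes at most $2m+(n+p)C/n\le C$. The sum is therefore at most $C^\ell n^{-g}$. It remains to use $a|\mathcal K|+g\ge a(m+1)$ and $\sum_\ell(CL^{-b/3})^\ell\le2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:struct}}\label{sec:struct}

\emph{Choice of $\mathcal C_j$ and $i(j)$.} Take $b=q/2$ and $\rho_0=n^{1/m-a}\le n^{-\eps_0/2}\rho$. By Lemma~\ref{lem:paths} and Markov's inequality, w.h.p.
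\begin{equation}\label{Z}
|V|\le n^{1-a+\eps_0},\qquad \sum_jZ_1(j)\le n^{1-a-\eps_0/2}\rho,\qquad \max_jZ_m(j)\le\rho_0^m .
\end{equation}
Let $j\in V$. There is an admissible sequence of some length $k<m$, with $\mathcal K_k\subset V$, such that the sum of $\omega(\pi)^b$ over its admissible continuations $\pi$ ending in $V$ is at most $\rho_0$. Otherwise, summing over one path at a time would give $Z_m(j)>\rho_0^m$. Let $\mathcal C_j=\mathcal K_k$.

By Lemma~\ref{lem:mom}(iii) and (A1), w.h.p.\ every column has more than $2m$ rows that satisfy \eqref{cand}. Choose $i(j)$ among them so that the edge $(j,i(j))$ does not occur in the above sequence. Then
\begin{equation}\label{paths}
\sum_{\pi:\ \mathcal C_j\to V\setminus\mathcal C_j}\omega(\pi)^b\le\rho_0,\qquad
\sum_{\substack{\pi:\ j\to V\\\text{first edge }(j,i(j))}}\omega(\pi)^b\le\rho_0 .
\end{equation}
The rows $i(j)$ are distinct. Indeed, if $i(j)=i(l)$ with $l\ne j$, the path $(j,i(j),l)$ would have weight at least $1/\Lambda$, contrary to \eqref{paths}. All these choices depend only on the rounded data.

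\emph{Parts (a) and (b).} By Proposition~\ref{prop:diag}, w.h.p.\ $V\ne\emptyset$ and $\|\bH_{WW}\|^2\le\|\A_{UU}\|\le aL+L^{1-\kappa}$. This proves (a), and shows that $\|(\mu-\bH_{WW})^{-1}\|\le C/\sqrt L$ on $\mathcal D$. Since $\|\widetilde\bH\|\le C\sqrt L$ and $\|\widetilde\bH\e_{i(j)}\|=1$, we obtain (b). We also see that $\T$ is $C$-Lipschitz on $\mathcal D$.

\emph{Part (c).} Condition on all $|X_{ij}|$ and fix $\mu\in\mathcal D$. For $W'\subset W$ and distinct $x,y\notin W'$, let
\[
T^{W'}_{xy}=\widetilde H_{xy}+\widetilde\bH_{xW'}(\mu-\bH_{W'W'})^{-1}\widetilde\bH_{W'y}.
\]
Let $\Omega_{W'}=\{\|\bH_{W'W'}\|^2\le(a+\eps_0)L\}$. This event grows when $W'$ shrinks. On it, Schur's formula gives
\[
T^{W'}_{xy}=\widetilde H_{xy}+\sum_{z\in W'}\widetilde H_{xz}\,\big((\mu-\bH_{W'W'})^{-1}\big)_{zz}\,T^{W'\setminus z}_{zy}.
\]
The signs of the edges at $x$ are independent of $\Omega_{W'}$ and of the factors that multiply them. Let $\|\cdot\|_r$ be the $L^r$ norm over the signs, with $r=\sqrt L$. By (A5) and Minkowski's inequality,
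\[
\|\1_{\Omega_{W'}}T^{W'}_{xy}\|_r^2\le r\Big(\widetilde H_{xy}^2+\frac CL\sum_{z\in W'}\widetilde H_{xz}^2\,\|\1_{\Omega_{W'\setminus z}}T^{W'\setminus z}_{zy}\|_r^2\Big).
\]
Iterating, and using $2Cr/L\le L^{-1/3}$, we get for distinct $x,y\in[V]$
\[
\|\1_{\Omega_W}T_{xy}\|_r^2\le L\sum_{\pi\in\mathcal P_{xy}}\omega(\pi).
\]
Here $\mathcal P_{xy}$ is the set of paths from $x$ to $y$ with interior in $W$, other than the single edge of a block. By Markov's inequality, $\1_{\Omega_W}|T_{xy}|$ exceeds $n^{100/r}=n^{o(1)}$ times its $L^r$ norm with probability at most $n^{-100}$. Take a union bound over $x,y$ and an $n^{-10}$-net of $\mathcal D$. As $b=q/2\le1$, w.h.p.
\[
\bar T_{xy}^q\le n^{o(1)}\sum_{\pi\in\mathcal P_{xy}}\omega(\pi)^b+n^{-9}\qquad\text{for all }x\ne y .
\]
Let $x\in[j]$ and $y\in[l]$, where either $j\ne l$ or $(x,y)=(i(j),j)$. Extend $\pi\in\mathcal P_{xy}$ by the edge $(j,i(j))$ if $x=i(j)$, and by $(i(l),l)$ if $y=i(l)$. This maps $\mathcal P_{xy}$ injectively into the paths from $j$ to $l$, and it decreases weights by a factor of at most $\Lambda$. Now \eqref{paths} and \eqref{Z} give (c).

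\emph{Part (d).} Let $\ell_0=\lceil(\log\log n)^2\rceil$ and $\mu\in I$. Expand $(\mu-\bH_{WW})^{-1}$ in a Neumann series, whose ratio $\|\bH_{WW}\|/\mu$ is at most $1-c$. In the resulting formula for $\T$, discard the powers larger than $\ell_0$ and all matrix entries with $w_e\le e^{-\ell_0}$. By Lemma~\ref{lem:small}, w.h.p.\ the new matrix $\T'$ satisfies $\|\T-\T'\|\le\Lambda e^{-c\ell_0}$ for all $\mu\in I$.

Suppose $T'_{i(j)y}\ne0$ for some $y\ne i(j)$. Erase the loops of a contributing walk and extend it as above. This produces a path from $j$ to $V$ with first edge $(j,i(j))$ and weight at least $(e^{-\ell_0}/L)^{\ell_0+4}=n^{-o(1)}$, contrary to \eqref{paths}. So $\T^\circ$ is a submatrix of the off-diagonal part of $\T-\T'$, and $\|\T^\circ\|\le2\|\T-\T'\|$. \qed

\subsection{Proof of Lemma~\ref{lem:tilt}}\label{sec:tilt}

We follow the tilting method of Bahadur and Rao \cite{BR}. Write $w=w_{11}$ and $\Xi=\sum_{l\ge2}X_{1l}^2$. For $\theta\ge2$ and $0<x\le\theta/2$, let
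\[
\nu(x)=\P(\theta(1-w)<x)=\E\bar F\big(\Xi\,(\theta/x-1)\big).
\]
Since $\beta<1$, Potter's bounds give $\bar F(y)\le C\lambda\bar F(\lambda y)$ for $y>0$ and $\lambda\ge1$. Hence $\nu(x)\le Cx\,\nu(1)$ for $1\le x\le\theta/2$. Taking $x=\theta/2$ and using Lemma~\ref{lem:mom}(iii), we find $\nu(1)\ge c/(n\theta)$. For $2\le\theta\le2\log L$, the tilted mean $p\,\E[we^{\theta w}]/\E e^{\theta w}$ therefore lies between $ce^\theta/\theta$ and $Ce^\theta$. So it equals $b_n$ for some $\theta\sim\log L\sim\log\log n$, which we now fix.

Consider the probability measure
\[
\mathsf m_n(dx)=\frac p{b_n}\,\widetilde\E[w;\ \theta(1-w)\in dx],
\]
which is proportional to $(1-x/\theta)e^{-x}\,\P(\theta(1-w)\in dx)$. As $\P(\Xi<1)\le e^{-cn}$, regular variation gives $\nu(x)/\nu(1)\to x^\beta$ for each $x>0$. The range $x\le\theta/2$ is controlled by $\nu(x)\le Cx\,\nu(1)$. The range $x\ge\theta/2$ has unnormalized mass at most $e^{-\theta/2}/n=o(\nu(1)/\theta)$. Hence $\mathsf m_n$ converges to the Gamma law with shape $\beta$ and rate one, and its mean converges to $\beta$. This proves (i). It also shows that the variance $\sigma^2$ of $S_1$ under $\widetilde\P$ satisfies $\sigma^2\sim b_n$.

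Let $\chi(u)=\widetilde\E e^{iu(S_1-b_n)}$. By the central limit theorem, $\chi(y/\sigma)\to e^{-y^2/2}$. Fix $R>0$ and let $|u|\le R\theta$. Since $|1-\widetilde\E e^{iuw}|\le\Lambda/n$,
\[
|\chi(u)|\le2\exp\big(-p\,\widetilde\E(1-\cos uw)\big)\le2\exp\Big(-b_n\int\big(1-\cos(u-ux/\theta)\big)\,\mathsf m_n(dx)\Big).
\]
For $|u|\le1$ the integral is at least $cu^2$. For $1\le|u|\le R\theta$ it is at least
\[
1-\Big|\int e^{iux/\theta}\,\mathsf m_n(dx)\Big|\ge\frac12\iint\Big(1-\cos\frac{u(x-x')}\theta\Big)\mathsf m_n(dx)\,\mathsf m_n(dx')\ge\frac c{\theta^2},
\]
as one sees by restricting to $|x-x'|\le1/R$. Thus $|\chi(u)|\le2e^{-cLu^2}$ in the first range and $|\chi(u)|\le2e^{-cL/\theta^2}$ in the second.

Fix $r\in\mathbb N$ and let $z_j=\theta+iu_j$ with $|u_j|\le R\theta$. We have $|e^{z_jw}-1|\le\Lambda w$ and $\E[w_{11}w_{12}]\le2n^{-2}$. Expanding the product in one row and taking the $p$-th power gives
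\[
\E\prod_{j\le r}e^{z_jS_j}=(1+O(\Lambda/n))\prod_{j\le r}\E e^{z_jS_1}.
\]
Define measures on $\mathbb R^r$ by
\[
\mathsf M_n(f)=\Big(\frac{\sqrt{2\pi}\,\sigma\theta}{\E e^{\theta S_1}}\Big)^r\,\E\Big[e^{\theta(S_1+\dots+S_r)}f\big((\theta(S_j-b_n))_{j\le r}\big)\Big].
\]
Let $f(x)=\int e^{i\langle y,x\rangle}h(y)\,dy$ be integrable, with $h$ continuous and compactly supported. The last estimates and dominated convergence give
\[
\mathsf M_n(f)=(\sqrt{2\pi}\,\sigma\theta)^r\int h(y)\prod_{j\le r}\chi(\theta y_j)\,dy+o(1)\to(2\pi)^rh(0)=\int f .
\]
They also bound $\mathsf M_n$ uniformly on the translates of $f$. By (A6), $\mathsf M_n$ converges vaguely to Lebesgue measure. Taking $f>0$, we see that the masses of unit cubes are uniformly bounded. We may therefore integrate $\prod_je^{-y_j}\1(y_j>x_j)$, and obtain
\[
\P\big(\theta(S_j-b_n)>x_j,\ j\le r\big)\sim\zeta_n^{\,r}\,e^{-x_1-\dots-x_r},\qquad \zeta_n=\frac{\E e^{\theta(S_1-b_n)}}{\sqrt{2\pi}\,\sigma\theta}.
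\]
For $r=1$, the definition of $b_n$ forces $n\zeta_n\to1$, which proves (ii). Since the $S_j$ are exchangeable, the factorial moment measures of the points $\theta(S_j-b_n)$ converge to those of the Poisson process. This proves (iii). \qed

\appendix
\section{Auxiliary results}

Below, $\epsilon_i$ and $\epsilon_{ij}$ are independent uniform signs, and the constants are universal.

\begin{itemize}
\item[(A1)] (Chernoff.) Let $S$ be a sum of independent variables with values in $[0,1]$. Then $\P(S\ge x)\le\lambda^{-x}e^{\lambda\E S}$ for $\lambda\ge1$, and $\P(|S-\E S|\ge\eps\E S)\le2e^{-\eps^2\E S/3}$ for $0<\eps<1$.
\item[(A2)] (\cite{BvH}.) Suppose that all rows and columns of the $p\times n$ matrix $(b_{ij})$ have norm at most $\sigma$. Then $\E\|(\epsilon_{ij}b_{ij})\|\le C\big(\sigma+\max_{i,j}|b_{ij}|\sqrt{\log(p+n)}\big)$.
\item[(A3)] (\cite{Tropp}.) Let $\mathbf S$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $R$. Then $\P(\|\mathbf S\|\ge x)\le n(e\|\E\mathbf S\|/x)^{x/R}$ for $x\ge e\|\E\mathbf S\|$.
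\item[(A4)] (\cite{Tal}.) Let $F=F(\epsilon_1,\dots,\epsilon_k)$ be convex, non-negative and $\ell$-Lipschitz. Then $\P(|F-(\E F^2)^{1/2}|>x)\le Ce^{-cx^2/\ell^2}$.
\item[(A5)] (Khintchine.) For complex $a_i$ and $r\ge2$, $\|\sum_i\epsilon_ia_i\|_r^2\le r\sum_i|a_i|^2$.
\item[(A6)] (Cf.\ \cite[Chapter 10]{Br}.) Suppose that positive measures $\mathsf M_n$ on $\mathbb R^r$ satisfy $\mathsf M_n(f)\to\int f$ for every continuous integrable $f$ with compactly supported Fourier transform. Then they converge vaguely to Lebesgue measure. (Apply L\'evy's continuity theorem to $f\,d\mathsf M_n$ for one strictly positive such $f$.)
\end{itemize}

\end{document}
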